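\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\widetilde{\mathcal Z}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\Ff}{\mathbb F_4}
\newcommand{\St}{\mathbb S_2}
\newcommand{\Gt}{\mathbb G_2}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\E}{(E_2)_*}
\newcommand{\Ez}{(E_2)_0}
\newcommand{\Et}{(E_2)_t}
\newcommand{\modmod}{/\!\!/}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tr}{tr}

\title[A short route towards $\pi_*L_{K(2)}Z$]{A short route towards the $K(2)$-local homotopy groups of $Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

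\begin{document}

\maketitle
\tableofcontents

\begin{abstract}
Bhattacharya and Egger determined the $K(2)$-local homotopy groups of every spectrum $Z$ in their class $\ZZ$, up to one family of $d_3$-differentials and some hidden extensions. We give a short proof of their result. It uses only the coefficients of degree at most $6$ in the coaction on $BP_*Z$, and it needs no resolution of the Morava stabilizer group. We also obtain their isomorphism $\Ez Z\cong\Ff[Q_8]$ whenever $2$ annihilates $\Ez Z$. This condition turns out to fail for some $Z\in\ZZ$, but our computation of the homotopy groups does not depend on it.
\end{abstract}
\begin{center}Keywords: $K(2)$-local homotopy, Morava stabilizer group, Poincar\'e duality group\end{center}

\section{Introduction}\label{Sec:intro}

Let $\ZZ$ be the class of finite $2$-local spectra $Z$ with
\[ H^*Z\cong A(2)\modmod E(Q_2) \]
as modules over the subalgebra $A(2)$ of the Steenrod algebra $A$. Bhattacharya and Egger \cite{BE1} proved that this class is nonempty and that each of its members has a $v_2^1$-self-map, in particular a $K(2)$-equivalence $v:\Sigma^6Z\to Z$. In \cite{BE2} they computed almost all of the homotopy fixed point spectral sequence
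\begin{equation}\label{hfpss}
\mathrm E_2^{s,t}=H^s(\Gt;\Et Z)\Longrightarrow\pi_{t-s}L_{K(2)}Z .
\end{equation}
The purpose of this paper is to give a simpler proof of that computation.

The argument of \cite{BE2} begins by classifying the possible coactions on $BP_*Z$. From these it extracts matrices for the action of the quaternion group $Q_8\subset\Gt$, and it recognizes the regular representation through a study of $8$-dimensional representations of $Q_8$. It then runs the algebraic duality spectral sequence, using a cohomology ring computed by Goerss and Henn (see \cite{Bea}). Later, Beaudry, Behrens, Bhattacharya, Culver and Xu \cite{BBBCX} studied one particular $Z$ by means of the $\mathit{tmf}$-resolution and a May--Ravenel spectral sequence, and proved that \eqref{hfpss} collapses for that spectrum.

Our proof rests on the central element $c=-1$ of $\Gt$. The module $\Ez Z$ is an extension of two copies of the space of functions $\Ff\to\Ff$, on which the strict stabilizer group acts by translation. Since $c$ is central, $c\pm1$ are equivariant maps from one copy to the other. They are therefore isomorphisms as soon as they are nonzero on constant functions, and this is decided by one coefficient of the coaction in degree $6$. Shapiro's lemma then leaves the cohomology of a Poincar\'e duality group with trivial coefficients, which can be read off from $H^1$.

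Some of these ingredients are not new. The extension occurs in \cite[\S\S3--4]{BE2}, where it is deduced from the full coaction. The passage to a torsion-free group is a rearrangement of an argument in \cite[\S5]{BE2}, where it is also remarked that the duality resolution could be avoided. The group in question is the one studied in \cite{Bea}, and the use of Poincar\'e duality for such groups is standard (see \cite{Henn}). Section~\ref{Sec:homotopy} follows \cite[\S6]{BE2}. What we add is the argument with $c\pm1$, which replaces both the classification of coactions and the matrix calculations, together with the correction described below. No result of \cite{BE2} or \cite{BBBCX} is assumed.

\subsection*{Summary of results}
We let $v_2$ act on \eqref{hfpss} through the self-map $v$. The class $\zeta$, of bidegree $(s,t)=(1,0)$, comes from the determinant and is recalled in Section~\ref{Sec:prelim}.

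\begin{main}
Let $Z$ be any spectrum in $\ZZ$.
\begin{enumerate}
\item The $\mathrm E_2$-page of \eqref{hfpss} is a free $\Ft[v_2^{\pm1}]\otimes E(\zeta)$-module on classes
\[ x_{0,0},\qquad x_{1,0},\ x_{1,2},\ x_{1,4},\qquad x_{2,2},\ x_{2,4},\ x_{2,6},\qquad x_{3,0}, \]
where $x_{s,t}$ has bidegree $(s,t)$.
\item The only differentials that can be nonzero are
\[ d_3(v_2^nx_{1,4})=\lambda\, v_2^{n+1}\zeta x_{3,0}\qquad(n\in\Z), \]
where $\lambda\in\Ft$ is independent of $n$.
\item The classes $v_2^nx_{0,0}$ and $v_2^n\zeta x_{0,0}$ detect elements of order $2$.
\end{enumerate}
\end{main}

Table~\ref{table} displays one period of the answer. A hidden $2$-extension must run from the second column to the third, and part (3) excludes those on $x_{0,0}$ and $v_2\zeta x_{0,0}$. The possibilities that remain are exactly those of \cite[Figure~1]{BE2}, and we do not decide among them.

\begin{table}[ht]
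\[\begin{array}{|c|l|l|c|}
\hline
m&\text{lower filtration}&\text{higher filtration}&\pi_mL_{K(2)}Z\\ \hline
0&x_{0,0}&x_{2,2},\ \zeta x_{1,2}&(\Z/2)^3\\
1&x_{1,2}&\zeta x_{2,4}&\text{order }4\\
2&x_{2,4},\ \zeta x_{1,4}&v_2\zeta x_{3,0}&\text{order }8\text{ or }4\\
3&x_{1,4}&v_2x_{3,0},\ \zeta x_{2,6}&\text{order }8\text{ or }4\\
4&x_{2,6},\ v_2\zeta x_{1,0}&&(\Z/2)^2\\
5&v_2x_{1,0},\ v_2\zeta x_{0,0}&v_2\zeta x_{2,2}&\text{order }8\\ \hline
\end{array}\]
\caption{The $\mathrm E_2$-page in stems $m=t-s$ from $0$ to $5$. The order in stems $2$ and $3$ is $8$ exactly when $\lambda=0$.}\label{table}
\end{table}

The same argument identifies the action of the quaternion group.

\begin{thm}\label{regular}
Let $Z\in\ZZ$, let $Q_8\subset\St$ be a quaternion subgroup and let $t$ be even. Then $H^*(Q_8;\Et Z)$ is $\Ff$, concentrated in degree $0$. If $2\cdot\Ez Z=0$, then $\Et Z\cong\Ff[Q_8]$ as $\Ff[Q_8]$-modules.
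\end{thm}

In \cite{BE2} this isomorphism is stated for all $Z\in\ZZ$. It evidently requires $2\cdot\Ez Z=0$, which is inferred there from the collapse of the Adams spectral sequence for $BP_*Z$. However, that spectral sequence leaves room for a hidden extension in degree $12$, and we show in Appendix~\ref{appendix} that the extension does occur for some $Z\in\ZZ$. Thus Theorem~\ref{regular} gives the isomorphism in every case in which it is true. The Main Theorem holds without exception.

\section*{Organization of the paper}
Throughout, $Z$ is an arbitrary member of $\ZZ$. Homology has coefficients in $\Ft$ unless others are shown.

Section~\ref{Sec:prelim} lists the general facts that we quote. Section~\ref{Sec:BP} finds the part of the comodule $BP_*Z$ that we need, and Section~\ref{Sec:action} turns it into a group action and proves Theorem~\ref{regular}. Section~\ref{Sec:cohomology} computes the $\mathrm E_2$-page, and Section~\ref{Sec:homotopy} completes the proof of the Main Theorem.

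Appendix~\ref{appendix} shows that the hypothesis in Theorem~\ref{regular} cannot be removed. It is not used elsewhere.

\section{Morava $E$-theory and the stabilizer group}\label{Sec:prelim}

We recall some standard material from \cite{Rav,DH1,DH2}. Let $W=W(\Ff)$, with Frobenius $\sigma$ and primitive cube root of unity $\omega$. Then
\[ \E=W[[u_1]][u^{\pm1}],\qquad |u|=-2, \]
is a Landweber exact $BP_*$-algebra in which $v_1=u_1u^{-1}$ and $v_2=u^{-3}$. Put $\mm=(2,u_1)$ and $k_*=\E/\mm=\Ff[u^{\pm1}]$.

The small stabilizer group $\St$ is the group of units of
\[ \OO=W\langle T\rangle/(T^2-2,\ Tw-w^\sigma T), \]
the maximal order of a division algebra over $\mathbb Q_2$. The big one is $\Gt=\St\rtimes\Gal(\Ff/\Ft)$.

\begin{notn}
Let $U_n=1+T^n\OO$, so that $\St=U_1\rtimes C_3$ with $C_3=\langle\omega\rangle$. The coefficient of $T$ defines a surjective homomorphism $a:U_1\to\Ff$ with kernel $U_2=1+2\OO$. Write $c$ for the central element $-1=1+T^2+T^4+\cdots$ of $U_2$, and put $C_2=\langle c\rangle$.
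\end{notn}

The square of an element of $U_2$ lies in $U_4=1+4\OO$, which does not contain $-1$. Since $\OO$ has no zero divisors, we conclude that
\begin{equation}\label{torsion}
g\in U_2\ \text{ and }\ g^2\in C_2\quad\Longrightarrow\quad g\in C_2 .
\end{equation}

The action of $g\in\Gt$ on $\E Z=\E\otimes_{BP_*}BP_*Z$ is semilinear, and it is determined by the coaction $\psi$ as follows. There is a map of left $BP_*$-algebras $BP_*BP\to\E$, written $b\mapsto b(g)$, such that
\begin{equation}\label{action}
g(z)=\sum b_j(g)z_j\quad\text{ whenever }\quad\psi(z)=\sum b_j\otimes z_j .
\end{equation}
The element $\omega$ fixes the image of $BP_*Z$ and multiplies $u$ by a primitive cube root of unity. For $g\in U_1$ we have
\begin{equation}\label{values}
g(u)\equiv u,\qquad t_1(g)\equiv a(g)u^{-1},\qquad t_2(c)\equiv u^{-3}\pmod{\mm}.
\end{equation}

For $x=w+w'T$ put $\tr(x)=w+w^\sigma$ and $\det(x)=ww^\sigma-2w'w'^\sigma$. The determinant gives a homomorphism
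\[ N:\St\longrightarrow\Z_2^\times/\{\pm1\}\cong\Z_2 , \]
which extends to $\Gt$ and defines $\zeta\in H^1(\Gt;\Z_2)$. The spectral sequence \eqref{hfpss} is natural in $Z$ and is a module over the one for the sphere, in which $\zeta$ is a permanent cycle \cite{DH2}. Galois descent gives
\begin{equation}\label{galois}
H^*(\St;\E Z)\cong W\otimes_{\Z_2}H^*(\Gt;\E Z).
\end{equation}

Finally, we use a general theorem on $p$-adic analytic groups.

\begin{thm}[Lazard \cite{Laz}, Serre \cite{Ser}]\label{PD}
Let $G$ be a torsion-free pro-$p$ group which is $p$-adic analytic of dimension $d$. Then $H^s(G;\mathbb F_p)$ is finite for all $s$, vanishes for $s>d$, and is $\mathbb F_p$ for $s=d$. The cup product $H^s\otimes H^{d-s}\to H^d$ is a perfect pairing.
\end{thm}

\section{The comodule $BP_*Z$ in low degrees}\label{Sec:BP}

Let $\bar\xi_i$ be the conjugate Milnor generators. As an $A(2)_*$-comodule, $H_*Z$ is the sub-Hopf algebra $\Ft[\bar\xi_1,\bar\xi_2]/(\bar\xi_1^8,\bar\xi_2^4)$ of $A(2)_*$. The Thom reduction $BP_*BP\to A_*$ sends $v_i$ to $0$ and $t_i$ to $\bar\xi_i^2$, so we also write $t_i$ for $\bar\xi_i^2$. The squares in $H_*Z$ form the $8$-dimensional Hopf algebra $P=\Ft[t_1,t_2]/(t_1^4,t_2^2)$, with
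\begin{equation}\label{coproduct}
\Delta t_1=t_1\otimes1+1\otimes t_1,\qquad \Delta t_2=t_2\otimes1+t_1\otimes t_1^2+1\otimes t_2 .
\end{equation}

\begin{lem}\label{module}
The $BP_*$-module $BP_*Z$ is generated by lifts $x_i\in BP_{2i}Z$ of $t_1^i$ and $y_i\in BP_{2i+6}Z$ of $t_1^it_2$, where $0\le i\le3$. If $L$ is the submodule generated by the $x_i$, then $L$ and $BP_*Z/L$ are free $BP_*/(2,v_1)$-modules on the $x_i$ and on the $y_i$ respectively. Moreover $2y_0=v_1y_0=0$.
\end{lem}

\begin{proof}
The element $Q_2$ is central in $A(2)$, so it acts trivially on $H^*Z$. By the formula $Q_{n+1}=[Sq^{2^{n+1}},Q_n]$, so does every $Q_n$ with $n\ge2$. Over $E(Q_0,Q_1)$ the module $H^*Z$ is free of rank $8$. Since $Q_0$ and $Q_1$ act on $H_*Z$ as derivations, the $8$-dimensional subspace that they annihilate is $P$. Hence the Adams spectral sequence for $BP_*Z$ starts from
\[ \Ext_{E(Q_0,Q_1,\dots)}(H^*Z,\Ft)=P\otimes\Ft[v_2,v_3,\dots], \]
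on which the classes detecting $2$ and $v_1$ act as zero. It lies in even stems and so collapses. Thus the lifts exist, and every element of $BP_*Z$ is uniquely a sum of distinct terms $\mu x_i$ and $\mu y_i$, with $\mu$ a monomial in $v_2,v_3,\dots$.

If $z$ is one of the eight generators, then $2z$ and $v_1z$ have Adams filtration at least $2$ and degree at most $14$. The only nonzero elements of this kind are $v_2^2x_0$ and $v_2^2x_1$, which lie in $L$ and have degrees $12$ and $14$. So $(2,v_1)$ annihilates the $x_i$, the element $y_0$, and $BP_*Z/L$. Freeness follows from the uniqueness above.
\end{proof}

\begin{lem}\label{coaction}
The submodule $L$ is a subcomodule, and
\begin{align*}
\psi(x_i)&=\sum_j\tbinom ij\,t_1^{i-j}\otimes x_j,\\
\psi(y_i)&\equiv\sum_j\tbinom ij\,t_1^{i-j}\otimes y_j\pmod{BP_*BP\otimes L},\\
\psi(y_0)&=t_2\otimes x_0+t_1\otimes x_2+1\otimes y_0 .
\end{align*}
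\end{lem}

\begin{proof}
By Lemma~\ref{module}, the coefficients of the generators in each of these three expressions are well-defined elements of $BP_*BP/(2,v_1)$ of degree at most $6$. In that range this ring has the basis $1,t_1,t_1^2,t_1^3,t_2,v_2$. The counit axiom excludes $v_2$, and the other five elements stay linearly independent in $A(2)_*$. The coefficients can therefore be read off in homology, where they are given by \eqref{coproduct}.
\end{proof}

\section{The action of $\St$ on $\E Z$}\label{Sec:action}

Put $M_*=\E Z$. By Landweber exactness, $L$ gives an exact sequence of $\Gt$-modules
\[ 0\to V_*\to M_*\to V'_*\to0, \]
in which $V_*$ and $V'_*$ are free $k_*$-modules on the $x_i$ and on the $y_i$. The monomials $1,X,X^2,X^3$ form a basis for the functions $\Ff\to\Ff$. Sending $u^ix_i$ and $u^{i+3}y_i$ to $X^i$ therefore identifies both $V_*$ and $V'_*$ with $\Map(\Ff,k_*)$. By \eqref{action}, \eqref{values} and Lemma~\ref{coaction}, an element $g\in U_1$ takes $X^i$ to $(X+a(g))^i$. In other words,
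\begin{equation}\label{functions}
V_*\cong V'_*\cong\Map(U_1/U_2,k_*),\quad\text{with $U_1$ acting by translation.}
\end{equation}

\begin{prop}\label{key}
Each of $c+1$ and $c-1$, acting on $M_*$, has kernel and image equal to $V_*$. Consequently $M_*^{C_2}=V_*$ and $H^s(C_2;M_*)=0$ for $s>0$.
\end{prop}

\begin{proof}
Both $V_*$ and $V'_*$ are fixed by $c$ and annihilated by $2$. So for each even $t$, the operators $c\pm1$ induce $\Ff$-linear maps $V'_t\to V_t$, which are $U_1$-equivariant because $c$ is central. The ideal $\mm$ annihilates $y_0$ and $V_*$, so the last formula of Lemma~\ref{coaction} and \eqref{values} give
\[ (c\pm1)(u^ny_0)=u^{n-3}x_0\ne0 . \]
Thus the two maps are injective on constant functions. A nonzero kernel would contain a nonzero vector fixed by the $2$-group $U_1/U_2$, that is, a nonzero constant function. Hence the maps are injective, and they are bijective since both sides have dimension $4$.
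\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
The $2$-group $Q_8$ lies in $U_1$, and its center is $C_2$ because $c$ is the only involution in $\St$. By \eqref{torsion} we have $Q_8\cap U_2=C_2$, so $Q_8/C_2\cong U_1/U_2$. By \eqref{functions}, $V_t$ is then the regular representation of $Q_8/C_2$, and Proposition~\ref{key} gives
\[ H^*(Q_8;M_t)\cong H^*(Q_8/C_2;V_t)=\Ff . \]

The norm $\sum_{g\in Q_8}g$ acts on $M_t$ as the surjection $1+c:M_t\to V_t$ followed by the norm of $Q_8/C_2$. It is therefore nonzero on some $z\in M_t$. If $2M_0=0$, then $M_t$ is an $\Ff[Q_8]$-module of dimension $8$. Every nonzero left ideal of $\Ff[Q_8]$ contains a nonzero invariant vector, hence the norm. So $z$ has zero annihilator and generates $M_t$ freely.
\end{proof}

\section{The cohomology of $\Gt$ with coefficients in $\E Z$}\label{Sec:cohomology}

Let $K=U_2/C_2$, and let $K^1$ be the kernel of $N:K\to\Z_2$. The group $C_3$ acts on both by conjugation.

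\begin{lem}\label{K}
As $C_3$-modules, the groups $H^s(K^1;\Ft)$ for $s=0,1,2,3$ are
\[ \Ft,\qquad\Ft[C_3],\qquad\Ft[C_3],\qquad\Ft, \]
and they vanish for $s>3$. There is a $C_3$-equivariant isomorphism of $E(\zeta)$-modules $H^*(K;\Ft)\cong E(\zeta)\otimes H^*(K^1;\Ft)$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{det}
\det(1+4x)=1+4\tr(x)+16\det(x).
\end{equation}
The element $\gamma=1+4\omega$ has determinant $13$, so $N(\gamma)$ generates $\Z_2$ topologically. Thus $K/K^1\cong\Z_2$, and $K^1$ is analytic of dimension $3$. It is torsion-free by \eqref{torsion}, so Theorem~\ref{PD} applies to it.

To find $H^1$, consider the surjective homomorphism
\[ \rho:K\longrightarrow\OO/(2\OO+\Z)=\Ff/\Ft\oplus\Ff T,\qquad 1+2x\longmapsto x . \]
It kills $\gamma$, so it is still surjective on $K^1$. We claim that its kernel in $K^1$ is generated by squares of elements of $K^1$. An element of this kernel is represented by some $g=1+4x$ with $\det g=\pm1$. By \eqref{det}, $\det g=1$ and $\tr(x)$ is even, so $x$ is congruent to $0$ or $1$ modulo $T$. Choose $\alpha=1+2y$ in $K^1$ with $\rho(\alpha)=\omega$. Then
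\[ \alpha^2=1+4(y+y^2),\qquad y+y^2\equiv1\pmod T . \]
Multiplying $g$ by $\alpha^2$ if necessary, we may assume that $x\equiv0$ modulo $T$. Hensel's lemma in the commutative ring $\Z_2[x]$ now provides $z$ with $z+z^2=x$. Then $g=(1+2z)^2$ and $\det(1+2z)=\pm1$, which proves the claim.

It follows that $H^1(K^1;\Ft)$ is dual to $\Ff/\Ft\oplus\Ff T$. Conjugation by $\omega$ is trivial on the first summand and is multiplication by $\omega^{-1}$ on the second, so this $C_3$-module is $\Ft[C_3]$. Conjugation by $\gamma\equiv1\pmod 2$ is trivial on it. Every automorphism of $K^1$ acts trivially on $H^3=\Ft$, so $H^2$ is equivariantly dual to $H^1$. This proves the first assertion and shows that $\gamma$ acts trivially on all of $H^*(K^1;\Ft)$.

The Lyndon--Hochschild--Serre spectral sequence of $K^1\to K\to\Z_2$ therefore has the two-column $\mathrm E_2$-page $E(\zeta)\otimes H^*(K^1;\Ft)$, and it collapses. As $C_3$ has odd order, restriction to $K^1$ has an equivariant section, and this gives the second assertion.
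\end{proof}

\begin{thm}\label{E2}
The bigraded group $H^*(\Gt;\E Z)$ is a free module over $E(\zeta)=\Ft[\zeta]/(\zeta^2)$. It has one generator in each bidegree $(s,t)$ such that either $s\in\{0,3\}$ and $6$ divides $t$, or $s\in\{1,2\}$ and $t$ is even, and it has no other generators.
\end{thm}

\begin{proof}
Proposition~\ref{key}, followed by \eqref{functions} and Shapiro's lemma, gives
\[ H^*(U_1;M_*)\cong H^*(U_1/C_2;V_*)\cong H^*(K;k_*)=H^*(K;\Ft)\otimes k_* . \]
The first isomorphism is inverse to inflation. The second is restriction followed by the map $V_*\to k_*$ that takes the coefficient of $x_0$. Both are $\zeta$-linear, and both are $C_3$-equivariant because $\omega$ fixes the $x_i$. By Lemma~\ref{K},
\[ H^*(\St;M_*)\cong E(\zeta)\otimes\bigl(H^*(K^1;\Ft)\otimes k_*\bigr)^{C_3}. \]
For even $t$, the space $k_t^{C_3}$ is $\Ff$ if $6$ divides $t$ and is zero otherwise, whereas $(\Ft[C_3]\otimes k_t)^{C_3}$ is always $\Ff$. The theorem now follows from \eqref{galois}.
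\end{proof}

\section{The homotopy groups of $L_{K(2)}Z$}\label{Sec:homotopy}

\begin{proof}[Proof of the Main Theorem]
The self-map $v$ induces a $\zeta$-linear automorphism of \eqref{hfpss} of bidegree $(0,6)$. Hence (1) follows from Theorem~\ref{E2}.

The inclusion $\iota:S^0\to Z$ of the bottom cell generates $\pi_0Z$, which is $\Z/2$ because $Sq^1$ is nonzero on $H^0Z$. Its Hurewicz image $x_0$ is nonzero in $M_0$, so it equals $x_{0,0}$. Therefore the whole line $s=0$ consists of permanent cycles. The $\mathrm E_2$-page vanishes unless $t$ is even and $0\le s\le4$, so the only other possible differential is $d_3:\mathrm E_3^{1,t}\to\mathrm E_3^{4,t+2}$. Its target is nonzero only for $t=6n+4$, and then the source and target are spanned by $v_2^nx_{1,4}$ and $v_2^{n+1}\zeta x_{3,0}$. Since $d_3$ commutes with $v_2$, this proves (2).

Let $\tilde\zeta\in\pi_{-1}L_{K(2)}S^0$ be detected by $\zeta$. The elements $v^n\iota$ and $v^n\iota\tilde\zeta$ of $\pi_*L_{K(2)}Z$ are detected by $v_2^nx_{0,0}$ and $v_2^n\zeta x_{0,0}$, which are nonzero at $\mathrm E_\infty$. They are annihilated by $2$ because $\iota$ is. This proves (3).
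\end{proof}

\appendix
\section{A hidden extension in $BP_*Z$}\label{appendix}

It is shown in \cite{BE1} that the $A$-module $H^*Z$ does not determine the homotopy type of $Z$. Here we show that this ambiguity is visible in Morava $E$-theory.

\begin{prop}
For every $Z\in\ZZ$ there is $Z'\in\ZZ$, with $H^*Z'\cong H^*Z$ as $A$-modules, such that exactly one of $\Ez Z$ and $\Ez Z'$ is annihilated by $2$.
\end{prop}

\begin{proof}
By the proof of Lemma~\ref{module}, multiplication by $2$ kills every generator of $BP_*Z$ except possibly $y_3$, and $2y_3$ is either $0$ or $v_2^2x_0$. The latter is nonzero in $\E Z$. So $2\cdot\Ez Z=0$ if and only if $2y_3=0$. We will change the value of $2y_3$ by altering an attaching map.

\emph{Step 1: a cofiber sequence.}
Let $R=S^0\cup_\eta e^2\cup_2e^3$ be the $3$-skeleton of $H\Z_{(2)}$. Its cohomology has basis $1,Sq^2,Sq^1Sq^2$. Since $\pi_1R=\pi_2R=0$, we have $[R,\Sigma R]=0$.

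The map $Z\to H\Ft$ is a homology isomorphism through degree $6$. So any class in $H^0$ of a $3$-dimensional complex lifts to a map into $Z$, and in particular there is $i:R\to Z$ extending $\iota$. The finite Hopf algebra $A(2)\modmod E(Q_2)$ is self-dual as a module, with top degree $16$, so $\Sigma^{16}DZ$ also lies in $\ZZ$. We thus get a map $\Sigma^3DR\to\Sigma^{16}DZ$ which is nonzero on $H^0$. Its dual $q:Z\to\Sigma^{13}R$ is nonzero on the top cohomology class, and hence is injective in cohomology. Form the cofiber sequence
\[ \Sigma^{12}R\xrightarrow{\ \partial\ }F\xrightarrow{\ j\ }Z\xrightarrow{\ q\ }\Sigma^{13}R . \]
In cohomology $j$ is surjective and $\partial$ is zero.

Since $H^*Z$ is free over $E(Q_0)$, the integral homology of $Z$ embeds in $H_*Z$, with Poincar\'e series $(1+t^2+t^4+t^6)(1+t^3+t^6+t^9)$. In particular $H_{12}(Z;\Z_{(2)})=\Z/2$, and there is an exact sequence
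\[ 0\to\Z_{(2)}\xrightarrow{\ \partial_*\ }H_{12}(F;\Z_{(2)})\to\Z/2\to0 . \]
As $\partial$ is zero in mod $2$ homology, we may identify the middle group with $\Z_{(2)}$ so that $\partial_*(1)=2$.

\emph{Step 2: the spectrum $Z'$.}
The map $v$ is zero in cohomology, because $H^*Z$ is generated in degree $0$. Since $[R,\Sigma R]=0$, the composite $v^2i$ lifts to a map $f:\Sigma^{12}R\to F$. This lift is zero in cohomology, so $f_*(1)\in H_{12}(F;\Z_{(2)})$ is even. After subtracting a multiple of $\partial$ we may assume that $f_*(1)=0$. Let $Z'$ be the cofiber of $\partial+f$.

A map $\phi:\Sigma^{12}R\to F$ which is zero in cohomology has an extension class $e(\phi)\in\Ext^1_A(H^*F,H^*\Sigma^{13}R)$, given by the cohomology of its cofiber and additive in $\phi$. The class $e(f)$ pulls back to zero over $H^*Z$, since $jf=v^2i$ has Adams filtration at least $2$. The $A$-module $H^*R$ has endomorphism ring $\Ft$, so the long exact sequence for $\Ext$ shows that $e(f)$ is $0$ or $e(\partial)$. In the second case the cofiber of $f$ would have cohomology free over $E(Q_0)$, which is impossible because its integral $H_{12}$ is $\Z_{(2)}$. Hence $e(\partial+f)=e(\partial)$, and $H^*Z'\cong H^*Z$.

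\emph{Step 3: the extension.}
Let $b,w\in BP_{12}F$ be the images of the bottom cell under $\partial$ and $f$, so that
\[ BP_{12}Z=BP_{12}F/(b),\qquad BP_{12}Z'=BP_{12}F/(b+w). \]
The Thom map $h:BP_{12}F\to H_{12}(F;\Z_{(2)})=\Z_{(2)}$ satisfies $h(b)=2$ and $h(w)=0$, so $\ker h$ injects into both quotients. A lift of $y_3$ to $BP_{12}F$ has odd image under $h$. Rescaling it, we obtain $y$ with $h(y)=1$. The images of $y$ in $BP_{12}Z$ and $BP_{12}Z'$ are nonzero in mod $2$ homology, so they can serve as $y_3$ for both spectra. Put $\tau=2y-b\in\ker h$. Then
\[ 2y=\tau\ \text{ in }BP_{12}Z,\qquad 2y=\tau-w\ \text{ in }BP_{12}Z' . \]
The image of $w$ in $BP_{12}Z$ is $v_*^2x_0$. This is nonzero because $v$ is an $\E$-isomorphism, and it has Adams filtration at least $2$, so it equals $v_2^2x_0$. The image of $\tau$ is $0$ or $v_2^2x_0$. Hence $w\ne0$ and $\tau\in\{0,w\}$, so exactly one of $\tau$ and $\tau-w$ vanishes.
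\end{proof}

\end{document}
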